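\documentclass[english]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\dist}{dist}

\title{The simplices of minimal distal systems and a dichotomy for strict ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Choquet simplices are the sets of invariant measures of minimal distal systems. They are the simplices built from a point by a countable tower of compact group actions with connected kernels. The answer is the same for all infinite finitely generated abelian acting groups. It follows that, in a minimal distal system, every value of the integral of a continuous function against an invariant measure is attained by an ergodic measure. In particular the system is either strictly ergodic or has continuum many ergodic measures. The main step is a converse to Furstenberg's description of the invariant measures of a group extension: over a minimal zero entropy extension of the dyadic odometer, every action of a compact connected group on a simplex, with the correct set of fixed points, is realized by a minimal continuous group extension.
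\end{abstract}

\tableofcontents

\section{Introduction.}

In 1961 Furstenberg \cite{F61} found a \textit{skew product}
\begin{equation}\label{eq:skew}
T(x,y)=(x+\alpha,\;y+\varphi(x)),\qquad (x,y)\in\T^2,
\end{equation}
which is minimal but not uniquely ergodic. Its ergodic measures form a circle. Two years later he proved that every minimal distal system is a tower of extensions of a similar kind \cite{F63}. Thus distality gives a complete topological structure theory, but it does not give unique ergodicity.

This gap matters whenever distal systems are used as topological models. Gutman and Lian \cite{GL} derive the Host--Kra structure theorem \cite{HK05} by constructing strictly ergodic distal models, and their construction rests on the unique ergodicity of certain distal cube systems. They consider, more generally, the question of when an ergodic system has such a model. By a theorem of Lindenstrauss \cite{L99}, every ergodic measure-distal transformation has a minimal distal model (see also \cite{EK}). However, the Morse system has no strictly ergodic distal model \cite[Proposition 13.5]{GW06}. Additional invariant measures are therefore unavoidable, and one would like to know in what ways a minimal distal system can fail to be strictly ergodic.

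For general minimal systems there is no restriction: Downarowicz \cite{D91} proved that every metrizable Choquet simplex is the set of invariant measures of a minimal homeomorphism (see also \cite{IM}). His examples are Toeplitz systems, so they are almost one-to-one extensions of rotations. For distal systems we are aware of examples such as \eqref{eq:skew}, of the description of the ergodic measures of a single group extension \cite{F61,KN74}, and of Rautio's work on the size of the set of invariant measures of non-metrizable distal flows \cite{Rautio}. The goal of this article is to prove the distal counterpart of Downarowicz's theorem. It turns out that there are strong restrictions, and that they can be described exactly.

If $P\to Y$ is an extension by a compact group $H$, then $H$ acts on the simplex of $P$, and the fixed points of this action form the simplex of $Y$. Furstenberg's structure theorem thus gives a tower of compact group actions on simplices. We prove two things about this tower. First, its steps can always be rearranged so that they are given by \textit{connected} groups. Second, nothing else is required: \textit{every} abstract tower of this kind comes from a minimal distal homeomorphism.

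The second assertion is the harder one. The ergodic measures of the base need not form a closed set, and ergodic averages need not converge uniformly over them. Nevertheless a single continuous cocycle must behave in a prescribed way over all of these measures at once. We attach to each long orbit block a \textit{label}, which is a point of the desired simplex, and we slowly steer the fiber coordinate so that the block imitates its label. Lazar's selection theorem specifies what is to be imitated. A separation argument provides a random choice of labels which works for all invariant measures, and zero entropy allows us to replace this random choice by a continuous one. The device of spreading a jump in a connected group over a tall tower is classical (cf.\ \cite{GW79,L99}), and the passage to the limit is an approximate intertwining argument.

We now state our main theorem.

\begin{thm}\label{thm:main}
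(Main Theorem) For a metrizable Choquet simplex $K$ the following are equivalent:
\begin{enumerate}
\item $K$ is affinely homeomorphic to the simplex of invariant measures of a minimal distal action of some finitely generated group on a compact metric space;
\item $K$ is affinely homeomorphic to the simplex of invariant measures of a minimal distal homeomorphism of a compact metric space;
\item $K$ is affinely homeomorphic to the top of a connected tower.
\end{enumerate}
\end{thm}

\begin{rem}
We comment on the statement of Theorem \ref{thm:main}:
\begin{enumerate}
\item Connected towers are introduced in Definition \ref{def:tower}. The definition involves only simplices and compact groups. Informally, one starts from a point and repeatedly passes to a simplex with an action of a compact connected group whose fixed points form the previous simplex. Compact groups of symmetries may be carried along and divided out at the end.
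\item In (2) one may replace $\Z$ by any infinite finitely generated abelian group, acting freely. Write the group as $\Z\times\Lambda$ and take the product with a free minimal rotation action of $\Lambda$.
\item Finite generation cannot be omitted from (1); see Example \ref{ex:two}.
\item The theorem describes the simplex as a compact convex set. We do not determine which families of measure-preserving systems can be carried by its extreme points.
\end{enumerate}
\end{rem}

Connectedness has the following consequence.

\begin{thm}\label{thm:ivp}
Let $(X,\Gamma)$ be a minimal distal system with $\Gamma$ finitely generated. For every real-valued $f\in C(X)$ and every invariant measure $\mu$ there is an \textbf{ergodic} measure $\mu'$ with $\int f\,d\mu'=\int f\,d\mu$. In particular, either $(X,\Gamma)$ is strictly ergodic or it has continuum many ergodic measures.
\end{thm}

For instance, no minimal distal homeomorphism has exactly two ergodic measures, and every minimal distal model of the Morse system has continuum many. The unique ergodicity of cubes assumed in \cite[Theorem 1.1]{GL} holds for a minimal distal system as soon as the relevant cube system has only countably many ergodic measures. In Section \ref{sec:cons} we also show that the Poulsen simplex never occurs, not even as a closed face. On the other hand, the ergodic measures can form an arc, a sphere, a nilmanifold or the Hilbert cube, and they can contain any Polish space as a relatively closed subset.

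\section{Preliminaries.}

For background on distal systems we refer to \cite{F63,Aus,dV}, and for simplices to \cite{Alf}.

\subsection{Dynamical background.}

All compact spaces and compact groups are metrizable, and integrals over compact groups are taken with respect to Haar probability measure. A \textbf{system} $(X,\Gamma)$ is an action of a countable group by homeomorphisms of a compact space. We write $\M(X)$ for the Borel probability measures on $X$ and $\M_\Gamma(X)$ for the invariant ones. For a single homeomorphism $T$ we write $\M_T(X)$.

A factor map $X\to Y$ is \textbf{equicontinuous} if for every $\eps>0$ there is $\delta>0$ such that $d(\gamma x,\gamma x')<\eps$ for all $\gamma\in\Gamma$ whenever $x,x'$ lie in one fiber and $d(x,x')<\delta$. A factor map $P\to Y$ is a \textbf{group extension} by a compact group $G$ if $G$ acts freely and continuously on $P$, commutes with $\Gamma$, and $Y=P/G$. In this case the push-forward identifies the $G$-invariant elements of $\M_\Gamma(P)$ with $\M_\Gamma(Y)$.

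\begin{lem}\label{lem:functor}
Let $P_i\to Y_i$, $i=1,2$, be group extensions of minimal systems by groups $G_i$. Let $\psi:P_2\to P_1$ be a factor map covering a factor map $Y_2\to Y_1$. There is a unique continuous homomorphism $\theta:G_2\to G_1$ with $\psi(gx)=\theta(g)\psi(x)$. If $P_2\to Y_2$ factors through $\psi$, then $\psi$ is a group extension by $\ker\theta$.
\end{lem}

\begin{proof}
The equation $\psi(gx)=\theta(g,x)\psi(x)$ defines a continuous function which is $\Gamma$-invariant in $x$, and hence independent of $x$. Under the last hypothesis, two points with the same image under $\psi$ have the form $x,gx$, and $\theta(g)=1$ by freeness.
\end{proof}

It follows that an inverse limit of minimal group extensions is a group extension of the inverse limit of the bases, by the inverse limit of the groups.

\subsection{Distal systems.}

A system is \textbf{distal} if $\inf_\gamma d(\gamma x,\gamma x')>0$ whenever $x\neq x'$. We use the following classical results.

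\begin{fact}\label{fact:distal}
(\cite{F63}, \cite{Aus}, \cite[Chapters IV and V]{dV}; for (6) see \cite{Parry}.)
\begin{enumerate}
\item Distality passes to products, subsystems, factors, inverse limits and group extensions. Every orbit closure in a distal system is minimal.
\item A factor map between minimal distal systems is open. If such a map $W\to Q$ is not injective, there is an intermediate factor $W_1$ for which $W_1\to Q$ is equicontinuous and not injective.
\item A minimal distal system $X$ has an increasing chain of factors $(X_\alpha)_{\alpha\le\eta}$, with $\eta$ a countable ordinal, such that $X_0$ is a point, $X_\eta=X$, each $X_{\alpha+1}\to X_\alpha$ is equicontinuous, and $X_\lambda=\varprojlim_{\alpha<\lambda}X_\alpha$ for limit $\lambda$.
\item A factor map $W\to Q$ of minimal systems is equicontinuous if and only if $W=\widetilde W/J$ over $Q$, where $\widetilde W\to Q$ is a minimal group extension and $J$ is a closed subgroup of its group.
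\item A factor map $P\to Y$ of minimal systems has a largest intermediate factor which is equicontinuous over $Y$.
\item A distal homeomorphism has zero topological entropy.
\end{enumerate}
\end{fact}

\subsection{Simplices and compact groups.}

A \textbf{simplex} is a nonempty metrizable Choquet simplex $L$. Thus every point of $L$ is the barycenter of a unique probability measure on the set $\partial L$ of extreme points. The set $\M_\Gamma(X)$ is a simplex when it is nonempty. The space of continuous affine real functions on $L$ is denoted by $\Aff(L)$.

A \textbf{$G$-simplex} is a simplex with a continuous affine action of a compact group $G$. For a closed subgroup $H$ we denote by $L^H$ the set of its fixed points. A continuous affine $H$-invariant map $q:L\to K$ is a \textbf{quotient by $H$} if it restricts to a bijection $L^H\to K$. Up to isomorphism it is the averaging map $e\mapsto\int_H ue\,du$.

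\begin{lem}\label{lem:quotient}
Let $q:L\to K$ be a quotient by $H$. Then $K$ is a simplex and $q(\partial L)=\partial K$. For $e\in\partial L$, the fiber $q^{-1}(q(e))$ is the closed convex hull of $He$.
\end{lem}

\begin{proof}
Identify the points of $L$ with their representing measures on $\partial L$. Then $K$ is identified with the $H$-invariant probability measures, which generate a lattice cone, and $q$ becomes averaging over $H$. The extreme invariant measures of a compact group action are those carried by one orbit. The average of a measure is carried by an orbit exactly when the measure itself is.
\end{proof}

\begin{thm}\label{thm:lazar}
(Lazar's selection theorem \cite{Lazar}) Let $L$ be a simplex and let $\Theta$ be a lower semicontinuous map from $L$ to the nonempty closed convex subsets of a Fr\'echet space. If the graph of $\Theta$ is convex, then $\Theta$ has a continuous affine selection.
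\end{thm}

Let $E$ be a compact convex metrizable set with a continuous affine action of $G$. Then $E$ embeds affinely and equivariantly in a real Hilbert space with an orthogonal representation of $G$. Indeed, if $(a_k)$ is a separating sequence of continuous affine functions bounded by $1$, send $e$ to the function $g\mapsto(2^{-k}a_k(g^{-1}e))_k$ in $L^2(G;\ell^2)$.

By Dugundji's theorem, a continuous $E$-valued map on a closed subset of a compact space extends continuously to the whole space. Together with Lusin's theorem, this shows that Borel $E$-valued maps are limits in measure of continuous ones.

\subsection{Connected towers.}

\begin{defn}\label{def:tower}
A \textbf{connected tower} is an inverse system $(G_\alpha,L_\alpha)_{\alpha\le\eta}$, with $\eta$ a countable ordinal, in which $G_\alpha$ is a compact group and $L_\alpha$ is a $G_\alpha$-simplex. The bonding maps are continuous homomorphisms, not necessarily onto, and continuous affine maps equivariant with respect to them. We require that:
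\begin{enumerate}
\item $L_0$ is a point;
\item for $\alpha<\eta$ the kernel $H_\alpha$ of $G_{\alpha+1}\to G_\alpha$ is connected, and $L_{\alpha+1}\to L_\alpha$ is a quotient by $H_\alpha$;
\item $(G_\lambda,L_\lambda)=\varprojlim_{\alpha<\lambda}(G_\alpha,L_\alpha)$ for every limit ordinal $\lambda\le\eta$.
\end{enumerate}
The \textbf{top} of the tower is the simplex $L_\eta^{G_\eta}$.
\end{defn}

\section{Group extensions with prescribed invariant measures.}\label{sec:real}

In this section we prove the following realization theorem.

\begin{thm}\label{thm:real}
Let a compact group $G$ act freely and continuously on a compact space $P$, and let $T$ be a homeomorphism of $P$ commuting with $G$. Let $H$ be a closed connected normal subgroup of $G$, and let $\pi:P\to Y=P/H$ be the projection. Assume that:
\begin{enumerate}
\item the induced system $(Y,T)$ is minimal, has zero topological entropy, and has a $G$-invariant factor map onto the dyadic odometer $(\Z_2,+1)$;
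\item $L$ is a $G$-simplex and $q:L\to\M_T(Y)$ is a $G$-equivariant quotient by $H$.
\end{enumerate}
Then there are a minimal homeomorphism $S$ of $P$, commuting with $G$ and inducing $T$ on $Y$, and a $G$-equivariant affine homeomorphism $R:\M_S(P)\to L$ such that $q\circ R=\pi_*$.
\end{thm}

When $G=H$ and $P=Y\times H$, the theorem says that every $H$-simplex whose fixed points form $\M_T(Y)$ is realized by a minimal continuous skew product over $Y$.

\subsection{Definitions.}

Call a continuous map $P\to P$ \textbf{admissible} if it commutes with $G$ and induces $T$ on $Y$. Such a map is bijective between $H$-orbits, so it is a homeomorphism. Fix a $G$-invariant metric $d$ on $P$. Embed $L$ and $\M(P)$ equivariantly in Hilbert spaces, scaled so that $L\times\M(P)$ has diameter less than $1/2$.

The letters $N,N',N_n$ denote powers of two. Let $B_N\subset P$ and $Y_N\subset Y$ be the preimages of $N\Z_2$. They are clopen and $G$-invariant. The preimage of $i+N\Z_2$, for $0\le i<N$, is the $i$-th \textbf{level} of the $N$-tower. An \textbf{$N$-block} is an orbit segment of length $N$ starting on level $0$. For a measure $\nu$ on $Y$ or $P$ which gives each level mass $1/N$, we write $\nu_N$ for its normalized restriction to level $0$. If $N'$ divides $N$ and $y\in Y_N$, put
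\[
\kappa_{N',N}(y)=\frac{N'}{N}\sum_{0\le t<N/N'}\delta_{T^{tN'}y}\in\M(Y_{N'}).
\]
We regard $H$-invariant functions on $B_N$ as functions on $Y_N$.

Let $V$ be a real Hilbert space with an orthogonal representation of $G$. For $v,z\in V$ put
\[
\hat v(z)=\max_{u\in H}\langle v,uz\rangle .
\]
For $\|v\|\le1$ this function of $z$ is convex, $H$-invariant and $1$-Lipschitz. Since $H$ is normal, $\hat v(gz)=\widehat{g^{-1}v}(z)$. For a continuous $G$-equivariant map $\varphi:B_N\to V$ and $\kappa\in\M(Y_N)$, define the nonempty compact convex set
\[
Z_\varphi(\kappa)=\Big\{\int\varphi\,dm:\ m\in\M(B_N),\ \pi_*m=\kappa\Big\}.
\]
Its support function is $v\mapsto\int\hat v\circ\varphi\,d\kappa$. Indeed, the compact set where $\langle v,\varphi\rangle=\hat v\circ\varphi$ projects onto $Y_N$, so it carries a lift of $\kappa$. Consequently
\begin{equation}\label{eq:dist}
\dist(z,Z_\varphi(\kappa))=\sup_{\|v\|\le1}\Big(\langle v,z\rangle-\int\hat v\circ\varphi\,d\kappa\Big).
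\end{equation}
The functions $\hat v\circ\varphi$ with $\|v\|\le1$ are uniformly bounded and equicontinuous. Hence $Z_\varphi(\kappa)$ depends continuously on $\kappa$ in the Hausdorff metric, and \eqref{eq:dist} is a continuous convex function of $(z,\kappa)$.

\subsection{Random labels.}

In the next lemma, $c(\kappa,\ell)$ is the cost of giving the label $\ell$ to a block with empirical measure $\kappa$. The second inequality says that the labels are rich enough for every point of $L$ to be recovered by translating them by $H$ and averaging.

\begin{lem}\label{lem:labels}
Let $c:\M(Y_{N'})\times L\to[0,\infty)$ be continuous, convex and $G$-invariant, with $c(q(e)_{N'},e)=0$ for all $e\in L$. Let $\eps>0$. For every sufficiently large $N$ there is a continuous $G$-equivariant map $y\mapsto p_y$ from $Y_N$ to $\M(L)$ such that, for all $e\in L$ and $\|v\|\le1$,
\begin{align}
\iint c(\kappa_{N',N}(y),\ell)\,dp_y(\ell)\,dq(e)_N(y)&\le\eps,\label{eq:cost}\\
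\iint \hat v(\ell)\,dp_y(\ell)\,dq(e)_N(y)&\ge\langle v,e\rangle-\eps.\label{eq:rich}
\end{align}
\end{lem}

\begin{proof}
Write $\kappa_N=\kappa_{N',N}$. Let $y\mapsto\nu_y$ be a $T$-invariant Borel map to the ergodic measures such that $\nu_y=\nu$ holds $\nu$-a.e.\ for every ergodic $\nu$.

\textit{Step 1: one block length works for all $e$.} Call a continuous map $\lambda:Y_N\to L$ a witness for $e$ if
\[
\int c(\kappa_N,\lambda)\,dq(e)_N<\frac\eps4,\qquad
\Big\|\int\lambda\,dq(e)_N-e\Big\|<\frac\eps4 .
\]
Each $\lambda$ is a witness for an open set of points. Let $U_N$ be the open set of points which have a witness on $Y_N$. If $\lambda$ is a witness on $Y_N$, then $y\mapsto\frac12(\lambda(y)+\lambda(T^Ny))$ is a witness on $Y_{2N}$, because $c$ is convex. So $U_N\subset U_{2N}$.

We claim that the sets $U_N$ cover $L$. Let $e\in L$ have representing measure $\omega$ on $\partial L$. By Lemma \ref{lem:quotient}, $q_*\omega$ is the ergodic decomposition of $q(e)$. Disintegrate $\omega$ over $q$, and let $\lambda(y)$ be the barycenter of the conditional measure over $\nu_y$. Then $\lambda$ is Borel and $T$-invariant, $q(\lambda(y))=\nu_y$ for $q(e)$-a.e.\ $y$, and $\int\lambda\,dq(e)_N=e$ for every $N$.

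Extend $\kappa_N$ to $Y$ so that it is constant on $N$-blocks. Averaging over $N$-blocks is a conditional expectation. The corresponding $\sigma$-algebras decrease to the invariant $\sigma$-algebra modulo null sets, since $y$ and $Ty$ lie in one $N$-block outside a set of measure $1/N$. By the reverse martingale theorem, $\kappa_N(y)\to(\nu_y)_{N'}$ for $q(e)$-a.e.\ $y$. Thus $\int c(\kappa_N,\lambda)\,dq(e)_N\to0$. For large $N$, a continuous approximation of $\lambda$ is a witness for $e$. This proves the claim.

By compactness, $U_N=L$ for all large $N$. Fix such an $N$, and choose $\lambda^1,\dots,\lambda^k$ such that every $e\in L$ has a witness among them.

\textit{Step 2: a Borel rule works for all $e$.} Choose $v_1,\dots,v_s$ in the unit ball such that every functional $\langle v,\cdot\rangle$ with $\|v\|\le1$ is within $\eps/4$ of some $\langle v_j,\cdot\rangle$, uniformly on $L$. For a Borel partition of unity $w=(w_1,\dots,w_k)$ on $Y_N$, put
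\begin{align*}
a_0^w(e)&=\int\sum_i w_i\,c(\kappa_N,\lambda^i)\,dq(e)_N,\\
a_j^w(e)&=\langle v_j,e\rangle-\int\sum_i w_i\,\hat v_j(\lambda^i)\,dq(e)_N\qquad(1\le j\le s).
\end{align*}
Let $\nu$ be ergodic. Choose $e_0\in\partial L$ over $\nu$ and a witness $\lambda^i$ for $e_0$. For every $e\in q^{-1}(\nu)$, Lemma \ref{lem:quotient} and Jensen's inequality give
\[
\langle v_j,e\rangle\le\hat v_j(e_0)\le\hat v_j\Big(\int\lambda^i\,d\nu_N\Big)+\frac\eps4\le\int\hat v_j(\lambda^i)\,d\nu_N+\frac\eps4 .
\]
So the constant choice $w_i\equiv1$ makes $a_0^w,\dots,a_s^w$ at most $\eps/4$ on $q^{-1}(\nu)$. Let $i(\nu)$ be the least index with this property. It is a Borel function of $\nu$, because the set of $\nu$ for which a given index fails is the image under $q$ of an open set.

Define $w^*_i(y)=1$ if $i=i(\nu_y)$, and $w_i^*(y)=0$ otherwise. Then $a_j^{w^*}\le\eps/4$ on $\partial L$ for all $j$. Integrating against representing measures gives the same bound on $L$.

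\textit{Step 3: a continuous rule works for all $e$.} The vectors $(a_0^w,\dots,a_s^w)$ with $w$ continuous form a convex subset of $\Aff(L)^{s+1}$. Suppose that it misses the open convex set of vectors all of whose coordinates are everywhere less than $\eps/2$. A functional separating the two sets is bounded above on the latter, so it is positive. Hence there are $t_j\ge0$ with $\sum_jt_j=1$, and points $e_j\in L$, such that
\[
\sum_jt_j\,a_j^w(e_j)\ge\eps/2\qquad\text{for all continuous }w.
\]
This is impossible, since $w^*$ can be approximated in $L^1(\sum_jq(e_j)_N)$ by continuous partitions of unity.

So there is a continuous $w$ with $a_j^w<\eps/2$ for all $j$. The measures $p_y=\sum_iw_i(y)\delta_{\lambda^i(y)}$ satisfy \eqref{eq:cost} and \eqref{eq:rich}. The family of all these inequalities is $G$-invariant and affine in $p$. We may therefore replace $p_y$ by $\int_G(g^{-1})_*p_{gy}\,dg$.
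\end{proof}

\subsection{From random choices to continuous choices.}

This is the only place where zero entropy is used.

\begin{lem}\label{lem:derandom}
Let $E$ be a compact convex metrizable set with a continuous affine action of $G$. Let $\F\subset C(B_N\times E)$ be a compact $G$-invariant set of real $H$-invariant functions, the actions being diagonal. Suppose that for each $x\in B_N$ there is $\theta_x\in\M(E)$ with
\[
\int F(x,z)\,d\theta_x(z)\le0\qquad\text{for all }F\in\F .
\]
Then for every $\eps>0$ there is a continuous $G$-equivariant map $\sigma:B_N\to E$ such that
\[
\int F(x,\sigma(x))\,d\nu_N\le\eps\qquad\text{for all }F\in\F,\ \nu\in\M_T(Y).
\]
\end{lem}

\begin{proof}
Fix $x_0\in B_N$. As $\F$ is compact, there is a finitely supported probability measure $\sum_it_i\delta_{z_i}$ with $\sum_it_iF(x_0,z_i)<\eps/4$ for all $F\in\F$. Since the action is free, $gx_0\mapsto gz_i$ is a well-defined continuous map on the orbit of $x_0$. Extend it to $B_N$ and average over $G$. This gives a continuous equivariant map $\sigma_i:B_N\to E$ with $\sigma_i(x_0)=z_i$. The function $x\mapsto\max_F\sum_it_iF(x,\sigma_i(x))$ is continuous and $G$-invariant, so it is less than $\eps/4$ on an invariant neighborhood of $x_0$.

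Using a partition of unity on $B_N/G$, we obtain continuous equivariant maps $\sigma_1,\dots,\sigma_k$ and a continuous $G$-invariant partition of unity $w_1,\dots,w_k$ with
\[
\sum_iw_i(x)F(x,\sigma_i(x))<\eps/4\qquad(x\in B_N,\ F\in\F).
\]
Divide the circle $\T=\mathbb R/\Z$ into consecutive arcs of lengths $w_1(x),\dots,w_k(x)$, starting at $0$. For $\omega\in\T$ and small $\delta>0$, let $w_i^\omega(x)$ be the proportion of $[\omega,\omega+\delta]$ which lies in the $i$-th arc. Put $\sigma^\omega=\sum_iw_i^\omega\sigma_i$. These maps are equivariant and jointly continuous in $(x,\omega)$. For all $\omega$ outside a set of measure at most $k\delta$, we have $\sigma^\omega(x)=\sigma_i(x)$, where the $i$-th arc contains $\omega$. So if $\delta$ is small, the functions $\widetilde F(\pi x,\omega)=F(x,\sigma^\omega(x))$ satisfy
\[
\int_\T\widetilde F(y,\omega)\,d\omega\le\eps/2\qquad(y\in Y_N,\ F\in\F).
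\]

Let $J$ be a power of two, and choose $\omega_0,\dots,\omega_{J-1}\in\T$ independently and uniformly. By Hoeffding's inequality, for fixed $y$ and $F$ the average
\begin{equation}\label{eq:avg}
\frac1J\sum_{j<J}\widetilde F(T^{jN}y,\omega_j)
\end{equation}
exceeds $3\eps/4$ with probability at most $e^{-bJ}$, where $b>0$ does not depend on $y$, $F$ or $J$. The functions $\widetilde F$ form a compact family, and $T^N$ has zero entropy. Hence there are $e^{o(J)}$ pairs $(y,F)$ whose averages \eqref{eq:avg} approximate those of all other pairs to within $\eps/4$, for every choice of the $\omega_j$. For large $J$ we can therefore fix the $\omega_j$ so that \eqref{eq:avg} is at most $\eps$ for all $y$ and $F$.

The clopen $G$-invariant sets $T^{jN}B_{JN}$, $j<J$, partition $B_N$. Put $\sigma=\sigma^{\omega_j}$ on the $j$-th of them. The integral in the statement is the integral of \eqref{eq:avg} against $\nu_{JN}$.
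\end{proof}

\subsection{Construction of the homeomorphism $S$.}\label{subsec:construction}

For $u\in H$, let $|u|$ be the largest distance by which $u$ moves a point of $P$ or of $L\times\M(P)$. This function is continuous and vanishes at the identity.

Write $G$ as an inverse limit of a sequence of compact Lie groups, and let $\mathfrak h$ be the inverse limit of the Lie algebras of the images of $H$. This is a Fr\'echet space with a continuous adjoint action of $G$. The map $\exp:\mathfrak h\to H$ is continuous and equivariant. It has dense image, because the exponential map of a compact connected Lie group is onto.

We construct inductively numbers $\eps_n>0$, compact convex $G$-invariant sets $C_n\subset\mathfrak h$, positive integers $\tau_n$, and powers of two $N_n$. We take $\eps_1=1/2$ and $\eps_{n+1}\le\eps_n/2$. Once $\eps_n$ is known, we make the following choices in order:
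\begin{itemize}
\item $C_n$ is such that for every $u\in H$ there is $\xi\in C_n$ with $|\exp(\xi)u^{-1}|\le\eps_n$. The closed convex hull of finitely many $G$-orbits will do.
\item $\tau_n$ is a multiple of $N_{n-1}$, where $N_0=1$, and $|\exp(\xi/\tau_n)|\le\eps_n$ for all $\xi\in C_n$.
\item $N_n$ is large, and in particular $\tau_n\le\eps_nN_n$.
\end{itemize}
We also construct admissible maps $S_n$ and continuous equivariant maps $r_n:B_{N_n}\to L$ satisfying
\begin{equation}\label{eq:A}
\dist\big(e,Z_{r_n}(q(e)_{N_n})\big)<\eps_n\qquad\text{for all }e\in L.
\end{equation}
To start, let $S_1=T$ and let $r_1$ be constant with value in $L^G$. Suppose that stage $n$ is complete.

\medskip
\textit{Step 1: what a label prescribes.} For $x\in B_{N_n}$ put
\[
b_n(x)=\frac1{N_n}\sum_{i<N_n}\delta_{S_n^ix},\qquad \varphi_n(x)=(r_n(x),b_n(x))\in L\times\M(P),
\]
and for $e\in L$ put
\[
\Theta(e)=\{(\ell,\mu)\in Z_{\varphi_n}(q(e)_{N_n}):\ \|\ell-e\|\le\eps_n\}.
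\]
The map $\Theta$ is equivariant, its values are closed, and its graph is convex. By \eqref{eq:A}, $\Theta(e)$ contains a point for which the inequality is strict. By convexity such points are dense in $\Theta(e)$. Since $Z_{\varphi_n}(q(e)_{N_n})$ is continuous in $e$, it follows that $\Theta$ is lower semicontinuous.

Theorem \ref{thm:lazar}, followed by averaging over $G$, gives a continuous affine equivariant selection $\Phi_n=(\Phi_n',\Psi_n):L\to L\times\M(P)$. Note that
\begin{equation}\label{eq:Phi}
\|\Phi'_n(e)-e\|\le\eps_n,\qquad \pi_*\Psi_n(e)=q(e).
\end{equation}
Choose $\eps_{n+1}\le\eps_n/2$ so small that
\begin{equation}\label{eq:modulus}
\|e-e'\|\le14\eps_{n+1}\quad\Longrightarrow\quad\|\Psi_n(e)-\Psi_n(e')\|\le\eps_n ,
\end{equation}
and then choose $C_{n+1}$ and $\tau_{n+1}$. The function
\[
c(\kappa,\ell)=\dist(\Phi_n(\ell),Z_{\varphi_n}(\kappa))
\]
satisfies the hypotheses of Lemma \ref{lem:labels} with $N'=N_n$.

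\medskip
\textit{Step 2: steering one block.} Let $N=DN_n$ be large. Write $\kappa=\kappa_{N_n,N}$ and $E=L\times C_n^{D-1}$. For $x\in B_N$ and $z=(\ell,\xi_1,\dots,\xi_{D-1})\in E$, define points of $B_{N_n}$ by
\begin{equation}\label{eq:xt}
x_0=x,\qquad x_t=\exp(\xi_t)\,S_n^{N_n}x_{t-1}\quad(1\le t<D),
\end{equation}
and put
\[
\Delta(x,z)=\Big\|\frac1D\sum_{t<D}\varphi_n(x_t)-\Phi_n(\ell)\Big\|+\max_{w\in B_{N_n}}\ \min_{t<D/2}d(w,x_t).
\]
The second term will give minimality. The function $\Delta$ is continuous and $G$-invariant. We claim that if $D$ is large enough, then for all $x\in B_N$ and $\ell\in L$ the $\xi_t$ can be chosen so that
\begin{equation}\label{eq:steer}
\Delta(x,z)\le c(\kappa(\pi x),\ell)+4\eps_n .
\end{equation}

Put $y_t=T^{tN_n}\pi x$. The point of $Z_{\varphi_n}(\kappa(\pi x))$ nearest to $\Phi_n(\ell)$ has the form $\frac1D\sum_t\int\varphi_n\,dm_t$, where $m_t\in\M(\pi^{-1}y_t)$. Sample $x_t^*$ independently from $m_t$. A variance computation shows that, for some outcome, $\frac1D\sum_t\varphi_n(x_t^*)$ is within $D^{-1/2}$ of this nearest point.

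Fix an $\eps_n/2$-net $w_1,\dots,w_k$ in $B_{N_n}$. The map $\pi$ is open, and the return map $T^{N_n}$ is minimal on $Y_{N_n}$. So for $D$ large, uniformly in $x$, there are distinct times $0<t_1,\dots,t_k<D/2$ such that the fiber over $y_{t_j}$ contains a point within $\eps_n/2$ of $w_j$. Replace $x^*_{t_j}$ by this point, and replace $x_0^*$ by $x$. The average changes by at most $(k+1)/D$.

Now choose $\xi_1,\xi_2,\dots\in C_n$ successively so that $x_t=u_tx_t^*$ with $|u_t|\le\eps_n$. This is possible because $S_n^{N_n}x_{t-1}$ and $x_t^*$ lie in one $H$-orbit. By equivariance, $\|\varphi_n(x_t)-\varphi_n(x_t^*)\|\le\eps_n$, and also $d(x_t,x_t^*)\le\eps_n$. Therefore
\[
\Delta(x,z)\le c(\kappa(\pi x),\ell)+D^{-1/2}+\frac{k+1}D+\eps_n+2\eps_n ,
\]
which proves the claim.

\medskip
\textit{Step 3: choosing the labels.} Put $\eps=\eps_{n+1}/3$. Fix $N_{n+1}=N=DN_n$ so large that $\tau_{n+1}\le\eps_{n+1}N$, that the claim of Step 2 holds, and that Lemma \ref{lem:labels} provides a map $p$ for this $\eps$. Let $\F$ be the closure of the family of functions
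\begin{align*}
F_*(x,z)&=\Delta(x,z)-\int c(\kappa(\pi x),\ell')\,dp_{\pi x}(\ell')-4\eps_n,\\
F_v(x,z)&=\int\hat v(\ell')\,dp_{\pi x}(\ell')-\hat v(\ell)\qquad(\|v\|\le1),
\end{align*}
where $\ell$ is the first coordinate of $z$. It is compact and $G$-invariant, and its members are $H$-invariant.

For fixed $x$, the compact set of $z$ satisfying \eqref{eq:steer} projects onto $L$. So it carries a lift $\theta_x$ of $p_{\pi x}$, and $\int F(x,z)\,d\theta_x(z)\le0$ for all $F\in\F$. Lemma \ref{lem:derandom} gives a continuous equivariant map
\[
\sigma=(r_{n+1},\xi_1,\dots,\xi_{D-1}):B_{N_{n+1}}\to E .
\]
By the inequalities for $F_v$ and by \eqref{eq:rich},
\[
\langle v,e\rangle-\int\hat v\circ r_{n+1}\,dq(e)_{N_{n+1}}\le2\eps<\eps_{n+1}.
\]
In view of \eqref{eq:dist}, this is \eqref{eq:A} for $n+1$. Put $\Delta_n(x)=\Delta(x,\sigma(x))$, which is an $H$-invariant function. By the inequality for $F_*$ and by \eqref{eq:cost},
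\begin{equation}\label{eq:B}
\int\Delta_n\,d\nu_{N_{n+1}}\le5\eps_n\qquad\text{for all }\nu\in\M_T(Y).
\end{equation}

\medskip
\textit{Step 4: the map $S_{n+1}$.} Let $x\in B_{N_{n+1}}$. Define $h_i(x)\in H$, for $0\le i<N_{n+1}$, by $h_0=1$ and
\[
h_{i+1}(x)=\begin{cases}\exp(\xi_t(x)/\tau_n)\,h_i(x)&\text{if }tN_n-\tau_n\le i<tN_n\text{ for some }1\le t<D,\\ h_i(x)&\text{otherwise.}\end{cases}
\]
The formula $W(S_n^ix)=h_i(x)S_n^ix$ defines a continuous $G$-equivariant map $W:P\to P$. It preserves each $H$-orbit, so it is a homeomorphism. Put $S_{n+1}=S_n$ on the top level of the $N_{n+1}$-tower, and $S_{n+1}=WS_nW^{-1}$ elsewhere. Then $S_{n+1}$ is admissible and has the following properties:
\begin{itemize}
\item $d(S_{n+1}w,S_nw)\le\eps_n$ for all $w\in P$;
\item $S_{n+1}=S_n$ outside the top $\tau_n$ levels of the $N_n$-tower;
\item for $x\in B_{N_{n+1}}$ and $t<D$, the point $S_{n+1}^{tN_n}x$ is the point $x_t$ of \eqref{eq:xt} with $z=\sigma(x)$.
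\end{itemize}
This completes the induction. As $\sum_n\eps_n<\infty$, the maps $S_n$ converge uniformly to an admissible map $S$.

\subsection{The simplex of $S$ is $L$.}

Let $\Omega_n$ be the union, over $j\ge n$, of the top $\tau_j$ levels of the $N_j$-tower. It is the preimage of a subset of $\Z_2$ of Haar measure at most $2\eps_n$, and $S=S_n$ outside $\Omega_n$. The set $\Omega_{n+1}$ is a union of $N_n$-blocks, since $N_n$ divides $\tau_j$ for $j>n$. Hence
\begin{equation}\label{eq:agree}
S^ix=S_n^ix\qquad\text{for }x\in B_{N_n}\setminus\Omega_{n+1},\quad 0\le i\le N_n-\tau_n ,
\end{equation}
and $\Omega_{n+1}$ occupies a proportion at most $\eps_n$ of $B_{N_n}$.

Call $\mu\in\M(P)$ \textbf{$k$-balanced} if $\pi_*\mu$ is $T$-invariant and $\mu=\frac1{N_k}\sum_{i<N_k}S^i_*\mu_{N_k}$. Such a measure is $n$-balanced for all $n\le k$, and an $S$-invariant measure is $k$-balanced for all $k$. For a $k$-balanced $\mu$ and $n\le k$ put
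\[
R_n\mu=\int r_n\,d\mu_{N_n}\in L .
\]
By \eqref{eq:agree}, $\|\mu-\int b_n\,d\mu_{N_n}\|\le2\eps_n$.

Let $n<k$ and $D=N_{n+1}/N_n$. Then
\[
\int\varphi_n\,d\mu_{N_n}=\int\frac1D\sum_{t<D}\varphi_n(S^{tN_n}x)\,d\mu_{N_{n+1}}(x).
\]
By \eqref{eq:agree} for $n+1$, we have $S^{tN_n}x=x_t$ except for a proportion at most $2\eps_{n+1}\le\eps_n$ of the pairs $(x,t)$. Since $\Phi_n$ is affine, \eqref{eq:B} gives
\[
\Big\|\int\varphi_n\,d\mu_{N_n}-\Phi_n(R_{n+1}\mu)\Big\|\le6\eps_n .
\]
Taking the two components and using \eqref{eq:Phi}, we obtain
\begin{equation}\label{eq:key}
\|R_n\mu-R_{n+1}\mu\|\le7\eps_n,\qquad \|\mu-\Psi_n(R_{n+1}\mu)\|\le8\eps_n .
\end{equation}

By the first inequality, the maps $R_n$ converge uniformly on $\M_S(P)$ to a continuous affine equivariant map $R$, with $\|R\mu-R_n\mu\|\le14\eps_n$. By the second inequality and \eqref{eq:modulus},
\[
\|\mu-\Psi_n(R\mu)\|\le9\eps_n\qquad(\mu\in\M_S(P)).
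\]
So $R$ is injective. Letting $n\to\infty$ and using \eqref{eq:Phi}, we also get $\pi_*\mu=q(R\mu)$.

To see that $R$ is onto, let $e\in L$. By \eqref{eq:A} there is $m^k\in\M(B_{N_k})$ lying over $q(e)_{N_k}$ with $\|\int r_k\,dm^k-e\|<\eps_k$. The measure $\mu^k=\frac1{N_k}\sum_{i<N_k}S_*^im^k$ is $k$-balanced. So \eqref{eq:key} gives $\|R_n\mu^k-e\|\le14\eps_n+\eps_k$ for $n\le k$. Any limit point $\mu$ of the sequence $(\mu^k)$ is $S$-invariant. Since $B_{N_n}$ is clopen, $\|R_n\mu-e\|\le14\eps_n$ for all $n$. Thus $R\mu=e$.

\subsection{The homeomorphism $S$ is minimal.}

Let $P_0\subset P$ be a minimal set for $S$. It projects onto $Y$. Fix $\nu\in\M_T(Y)$ and $n\ge1$. By \eqref{eq:B}, the set $\{\Delta_n\le10\eps_n\}$ has $\nu_{N_{n+1}}$-measure at least $1/2$, while $\pi(\Omega_{n+2})$ has measure at most $\eps_{n+1}<1/2$. So there is $x\in(P_0\cap B_{N_{n+1}})\setminus\Omega_{n+2}$ with $\Delta_n(x)\le10\eps_n$.

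By \eqref{eq:agree}, the points $x_t$ with $t<D/2$ lie on the $S$-orbit of $x$, and hence in $P_0$. Therefore every point of $B_{N_n}$ is within $10\eps_n$ of $P_0$. It follows that $P_0$ contains the nonempty $H$-invariant set $\bigcap_nB_{N_n}$. For every $u\in H$ the minimal sets $uP_0$ and $P_0$ thus meet, so they coincide. Hence $P_0=P$. This completes the proof of Theorem \ref{thm:real}. \qed

\section{Proof of the main theorem.}

The implication (2)$\Rightarrow$(1) of Theorem \ref{thm:main} is trivial. We prove (1)$\Rightarrow$(3) in Subsections \ref{subsec:connected} and \ref{subsec:necessity}, and (3)$\Rightarrow$(2) in Subsection \ref{subsec:sufficiency}.

\subsection{The fibers over a maximal equicontinuous extension are connected.}\label{subsec:connected}

The following lemma is essentially known; see Sacker and Sell \cite{SS74} and McMahon and Wu \cite{MW76}. We prove it in the form we need. It is the only step which uses finite generation.

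\begin{lem}\label{lem:connected}
Let $(P,\Gamma)$ be minimal and distal, with $\Gamma$ finitely generated. Let $Y$ be a factor of $P$, and let $Q$ be the largest intermediate factor which is equicontinuous over $Y$. Then the fibers of $P\to Q$ are connected.
\end{lem}

\begin{proof}
Collapsing the components of the fibers gives factor maps $P\to W\to Q$, where $W\to Q$ has totally disconnected fibers. Suppose that $W\to Q$ is not injective, and take $W_1$ as in Fact \ref{fact:distal}(2). The map $W\to W_1$ is open, so the fibers of $W_1\to Q$ are totally disconnected as well.

Write $W_1=\widetilde W/J$ as in Fact \ref{fact:distal}(4), where $\widetilde W\to Q$ has group $G$. Then $J$ is a proper closed subgroup containing the identity component of $G$. So $J$ lies in a proper open subgroup $J'$. Put $Z=\widetilde W/J'$. This is a factor of $P$, and the map $\rho:Z\to Q$ is not injective. The set of pairs of distinct points in a common fiber of $\rho$ is compact, being the image of $\{(x,gx):x\in\widetilde W,\ g\notin J'\}$. Hence such points are at distance at least some $\delta_0>0$.

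We show that $Z\to Y$ is equicontinuous, which contradicts the maximality of $Q$. Let $\Sigma$ be a finite symmetric generating set of $\Gamma$. Let $0<\eps<\delta_0/2$ be so small that $d(z,z')<\eps$ implies $d(sz,sz')<\delta_0/2$ for all $s\in\Sigma$. By compactness there is $\beta>0$ such that
\[
\eps\le d(z,z')\le\delta_0/2\quad\Longrightarrow\quad d(\rho z,\rho z')\ge\beta .
\]
Since $Q\to Y$ is equicontinuous, there is $0<\delta\le\eps$ with the following property: if $z,z'$ lie over one point of $Y$ and $d(z,z')<\delta$, then $d(\rho\gamma z,\rho\gamma z')<\beta$ for all $\gamma\in\Gamma$. For such a pair, $d(\gamma z,\gamma z')<\eps$ implies $d(s\gamma z,s\gamma z')<\delta_0/2$, and therefore $d(s\gamma z,s\gamma z')<\eps$. By induction on word length, $d(\gamma z,\gamma z')<\eps$ for all $\gamma$.
\end{proof}

\subsection{Every minimal distal system gives a connected tower.}\label{subsec:necessity}

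Let $(X,\Gamma)$ be minimal and distal with $\Gamma$ finitely generated, and let $(X_\alpha)_{\alpha\le\eta}$ be as in Fact \ref{fact:distal}(3). We give all systems base points and use only factor maps which preserve them. Such maps between minimal systems are unique, so all diagrams commute. We write $Y\le Y'$ if $Y$ is a factor of $Y'$. The \textit{join} of countably many minimal distal systems is the orbit closure of the base point in their product. It is minimal and distal.

We define systems $P^1\le P^2\le\cdots$ inductively, starting with $P^1=X$. Given $P^n$ and $\alpha\le\eta$, let $Q^n_{\alpha+1}$ be the largest factor between $P^n$ and $X_\alpha$ which is equicontinuous over $X_\alpha$. These factors increase with $\alpha$. For a limit ordinal $\lambda\le\eta$, let $Q_\lambda^n$ be the join of the $Q^n_{\alpha+1}$ with $\alpha<\lambda$. Then $X_\alpha\le Q^n_\alpha$ for $1\le\alpha\le\eta$. By Fact \ref{fact:distal}(4), choose minimal group extensions $\widetilde Q^n_{\alpha+1}\to X_\alpha$ with $Q^n_{\alpha+1}\le\widetilde Q^n_{\alpha+1}$. Let $P^{n+1}$ be the join of $P^n$ and all of them. Thus
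\[
Q^n_{\alpha+1}\le\widetilde Q^n_{\alpha+1}\le Q^{n+1}_{\alpha+1}.
\]

Put $Q_\alpha=\varprojlim_nQ^n_\alpha$ for $1\le\alpha\le\eta+1$. Then $Q_{\alpha+1}=\varprojlim_n\widetilde Q^n_{\alpha+1}$ is a group extension of $X_\alpha$; call its group $G_{\alpha+1}$. For limit $\lambda$, the system $Q_\lambda=\varprojlim_{\alpha<\lambda}Q_{\alpha+1}$ is a group extension of $X_\lambda$ by $G_\lambda=\varprojlim_{\alpha<\lambda}G_{\alpha+1}$. Lemma \ref{lem:functor} provides the bonding homomorphisms. Since $X_\alpha\le Q_\alpha$, it also shows that $Q_{\alpha+1}\to Q_\alpha$ is a group extension by the kernel $H_\alpha$ of $G_{\alpha+1}\to G_\alpha$.

We check that $H_\alpha$ is connected. By Lemma \ref{lem:connected}, the fibers of $P^n\to Q^n_\alpha$ are connected when $\alpha$ is a successor. When $\alpha$ is a limit, they are decreasing intersections of continua, so they are connected too. Their images, the fibers of $Q^n_{\alpha+1}\to Q^n_\alpha$, are therefore connected. A fiber of $Q_{\alpha+1}\to Q_\alpha$ is an inverse limit of such fibers, and it is homeomorphic to $H_\alpha$.

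The system $Q_1$ is a minimal group extension of a point, so it is uniquely ergodic. Put $Q_0=Q_1$, $G_0=G_1$ and $L_\alpha=\M_\Gamma(Q_\alpha)$. Then $(G_\alpha,L_\alpha)_{\alpha\le\eta+1}$ is a connected tower. Since $Q_{\eta+1}/G_{\eta+1}=X$, its top is $\M_\Gamma(X)$. \qed

\subsection{Every connected tower comes from a minimal distal homeomorphism.}\label{subsec:sufficiency}

Let $(G_\alpha,L_\alpha)_{\alpha\le\eta}$ be a connected tower. By transfinite induction we construct an inverse system of minimal distal systems $(P_\alpha,T_\alpha)$ such that:
\begin{itemize}
\item $G_\alpha$ acts freely on $P_\alpha$ and commutes with $T_\alpha$, and the bonding maps are equivariant;
\item $P_0$, and hence each $P_\alpha$, has a factor map onto $\Z_2$ which is invariant under its group;
\item there are equivariant affine homeomorphisms $\M_{T_\alpha}(P_\alpha)\cong L_\alpha$, compatible with the bonding maps.
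\end{itemize}
Every compact group embeds in a compact connected group $U$, namely a countable product of unitary groups. We let $U$ act on itself by left translations.

For $\alpha=0$, embed $G_0$ in $U$ and put $P_0=\Z_2\times U$. Theorem \ref{thm:real}, with $G=H=U$ and with $L$ a point, gives a strictly ergodic group extension $T_0$ of the odometer. It commutes with $G_0$.

At a limit ordinal we take inverse limits. All three properties are preserved.

For the successor step, let $\theta:G_{\alpha+1}\to G_\alpha$ be the bonding homomorphism. Embed $G_{\alpha+1}$ in $U$ and put $P_{\alpha+1}=P_\alpha\times U$. We apply Theorem \ref{thm:real} twice. In both cases the base is distal, so it has zero entropy.

First take $T=T_\alpha\times\mathrm{Id}$, $G=G_\alpha\times U$, $H=U$, and $L=L_\alpha$ with the trivial action of $U$. We obtain a minimal distal homeomorphism $T'$ of $P_{\alpha+1}$ which commutes with $G_\alpha\times U$, and for which $\M_{T'}(P_{\alpha+1})\to\M_{T_\alpha}(P_\alpha)$ is a bijection.

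The group $G_{\alpha+1}$ acts freely on $P_{\alpha+1}$ by $g(x,u)=(\theta(g)x,gu)$, and this action commutes with $T'$. The system $Y=P_{\alpha+1}/H_\alpha$ lies between $(P_{\alpha+1},T')$ and $(P_\alpha,T_\alpha)$. Hence it is minimal and distal, and $\M_{T'}(Y)\cong\M_{T_\alpha}(P_\alpha)\cong L_\alpha$ equivariantly.

Now apply Theorem \ref{thm:real} with $T=T'$, $G=G_{\alpha+1}$, $H=H_\alpha$ and $L=L_{\alpha+1}$. The resulting homeomorphism $T_{\alpha+1}$ is a minimal group extension of $Y$, so it is distal, and it has the required properties.

Finally, $P_\eta/G_\eta$ is minimal and distal, and its simplex of invariant measures is $L_\eta^{G_\eta}$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Consequences and examples.}\label{sec:cons}

\subsection{Ergodic measures attain all values.}

\begin{proof}[Proof of Theorem \ref{thm:ivp}]
We show more generally that every value of a continuous affine function on $\M_\Gamma(X)$ is attained at an ergodic measure. Let $L_\alpha=\M_\Gamma(Q_\alpha)$, $\alpha\le\zeta=\eta+1$, be the tower of Subsection \ref{subsec:necessity}. Since $L_\zeta\to\M_\Gamma(X)$ is onto and preserves ergodicity, it suffices to treat a function $a\in\Aff(L_\zeta)$.

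For $e\in L_\alpha$, let $s_\alpha(e)\in L_\zeta$ be the measure obtained by taking the $H_\beta$-invariant lift at every stage $\beta\ge\alpha$, and inverse limits at limit stages. Put $a_\alpha=a\circ s_\alpha\in\Aff(L_\alpha)$. If the measures $e_\alpha\in L_\alpha$ are compatible with the bonding maps, then
\begin{equation}\label{eq:martingale}
a_\alpha(e_\alpha)=\int_{H_\alpha}a_{\alpha+1}(ue_{\alpha+1})\,du,\qquad a_\lambda(e_\lambda)=\lim_{\alpha\uparrow\lambda}a_\alpha(e_\alpha)\quad\text{for limit }\lambda.
\end{equation}
For the second identity, note that the projection of $s_\alpha(e_\alpha)$ to $L_\lambda$ agrees with $e_\lambda$ on $Q_\alpha$, so it converges to $e_\lambda$.

Let $t$ be a value of $a$. Changing signs if necessary, assume that $t$ is at least the constant $a_0$. Choose an ergodic $e\in L_\zeta$ with $a(e)\ge t$, and let $e_\alpha$ be its projections. Let $\alpha$ be least with $a_\alpha(e_\alpha)\ge t$. If this inequality is strict, then $\alpha\neq0$, and by \eqref{eq:martingale} $\alpha$ is a successor $\beta+1$. The continuous function $u\mapsto a_\alpha(ue_\alpha)$ on the connected group $H_\beta$ then has mean less than $t$ and a value greater than $t$, so it takes the value $t$. In either case there is an ergodic $e'_\alpha\in L_\alpha$ with $a_\alpha(e_\alpha')=t$.

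We lift $e'_\alpha$ through the rest of the tower, keeping it ergodic and keeping the value $t$. Given $e'_\gamma$, take any ergodic lift to $Q_{\gamma+1}$. By \eqref{eq:martingale}, $a_{\gamma+1}$ has mean $t$ on the $H_\gamma$-orbit of this lift. The orbit is connected, so it contains a measure $e'_{\gamma+1}$ with value $t$. At a limit stage, the inverse limit of the ergodic measures already chosen is ergodic, and it has value $t$ by \eqref{eq:martingale}. We arrive at an ergodic $e'_\zeta$ with $a(e'_\zeta)=t$.

If $X$ is not uniquely ergodic, then for some $f\in C(X)$ the integrals $\int f\,d\mu$ fill a nondegenerate interval. Hence there are continuum many ergodic measures.
\end{proof}

\begin{cor}
Let $(X,\Gamma)$ be minimal and distal with $\Gamma$ finitely generated.
\begin{enumerate}
\item If the set of ergodic measures is closed, then it is connected.
\item If $X$ is a finite-to-one extension of a uniquely ergodic system, then $X$ is strictly ergodic.
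\end{enumerate}
\end{cor}

\begin{proof}
In case (1), every continuous function on the set of ergodic measures extends to a continuous affine function on $\M_\Gamma(X)$. By the preceding proof its range is an interval. In case (2), an infinite sequence of distinct ergodic measures would be carried by disjoint sets, each meeting almost every fiber. So there are finitely many ergodic measures, and hence only one.
\end{proof}

The property in Theorem \ref{thm:ivp} does not characterize the simplices of Theorem \ref{thm:main}. The \textit{Poulsen simplex}, the nontrivial simplex with dense extreme points, has a connected set of extreme points \cite{LOS}, so it has that property. It is excluded by a more elementary argument, valid for every acting group.

\begin{prop}
If $(X,\Gamma)$ is minimal and distal, then no closed face of $\M_\Gamma(X)$ is affinely homeomorphic to the Poulsen simplex.
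\end{prop}

\begin{proof}
Let $F$ be a closed face with more than one point. In the chain of Fact \ref{fact:distal}(3), consider the first ordinal at which the image of $F$ is not a single measure. It is a successor $\beta+1$, and the image of $F$ on $X_\beta$ is an ergodic measure $\nu$. By Fact \ref{fact:distal}(4) and Lemma \ref{lem:quotient}, the ergodic measures on $X_{\beta+1}$ over $\nu$ form a compact set, namely the image of one orbit of a compact group. The closure of $\partial F$ is mapped into this set. But the image of $F$ contains a non-ergodic measure, so $\partial F$ is not dense in $F$.
\end{proof}

\subsection{Examples.}

In a connected tower one can always add a last step with the trivial group and the same simplex. So each $L_\alpha$ is itself the top of a connected tower.

\begin{example}
Let $U$ be a compact connected group with closed subgroups $J$ and $J'$. The pairs $(1,\text{point})$, $(U,\M(U/J'))$, $(J,\M(U/J'))$ form a connected tower with top $\M(J\backslash U/J')$. So the ergodic measures of a minimal distal homeomorphism can form any such double coset space. Examples are the spheres of positive dimension, the projective spaces, the solenoids, the arc $SO(2)\backslash SO(3)/SO(2)$, and its countable power, the Hilbert cube. Every compact space $Z$ embeds in the Hilbert cube, so every simplex $\M(Z)$ occurs as a closed face.

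A connected nilmanifold $Z$ is an iterated principal torus bundle. Taking these tori as the groups, with trivial bonding homomorphisms, shows that $\M(Z)$ occurs as well.
\end{example}

\begin{example}
Let $Z=\T^\N$ and let $F_1,F_2,\dots$ be closed subsets of $Z$. Let $L$ be the set of $\mu\in\M(Z\times\T^\N)$ such that, for each $k$, the restriction of $\mu$ to $(Z\setminus F_k)\times\T^\N$ is invariant under the $k$-th circle of the second factor. This set is closed and generates a lattice cone, so it is a simplex. The projection $L\to\M(Z)$ is a quotient by $\T^\N$. Hence $L$ is the simplex of a minimal distal homeomorphism.

The product of $\delta_z$ with Haar measure is extreme in $L$ exactly when $z\notin\bigcup_kF_k$. So the set of ergodic measures need not be closed. Moreover, every Polish space is homeomorphic to a $G_\delta$ subset of $Z$, and hence to a relatively closed subset of the set of ergodic measures of a minimal distal homeomorphism.
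\end{example}

\begin{example}\label{ex:two}
Let $\Gamma=\bigoplus_{n\ge1}(\Z/2\Z)^n$ act on $Y=\prod_{n\ge1}(\Z/2\Z)^n$ by translations. Let $u_n(y)\in\Z/2\Z$ equal $1$ if $y_n=0$, and $0$ otherwise. Define an action on $Y\times\Z/2\Z$ by
\[
\gamma(y,s)=\Big(y+\gamma,\ s+\sum_n\big(u_n(y+\gamma)-u_n(y)\big)\Big).
\]
The sum is finite for each $\gamma$, so this is a continuous group extension of a rotation, and it is distal. It is minimal: one can reach any cylinder of $Y$, and then correct $s$ by changing one distant coordinate $y_n$.

By the Borel--Cantelli lemma, $u=\sum_nu_n$ is a finite sum for Haar-a.e.\ $y$, and the function $s-u(y)$ is invariant. So there are exactly two ergodic measures, carried by the graphs of $u$ and $u+1$. Thus Theorems \ref{thm:main} and \ref{thm:ivp} fail for countable abelian groups which are not finitely generated.
\end{example}

\section*{Glossary}
\addcontentsline{toc}{section}{Glossary}

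\begin{description}
\item[$\M(X)$, $\M_\Gamma(X)$] The probability measures on $X$, and the invariant ones.
\item[$\partial L$, $L^H$] The extreme points and the $H$-fixed points of a simplex $L$.
\item[$B_N$, $Y_N$] Level $0$ of the $N$-tower in $P$ and in $Y$.
\item[$\nu_N$] The normalized restriction of $\nu$ to level $0$ of the $N$-tower.
\item[$\kappa_{N',N}(y)$] The empirical measure of the visits of an $N$-block to $Y_{N'}$.
\item[$\hat v(z)$] The maximum of $\langle v,uz\rangle$ over $u\in H$.
\item[$Z_\varphi(\kappa)$] The set of integrals of $\varphi$ against the lifts of $\kappa$.
\item[$r_n$, $\Phi_n$, $\Delta_n$] The label map, the affine selection and the steering error at stage $n$; see Subsection \ref{subsec:construction}.
\end{description}

\end{document}
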